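\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\Tr{\operatorname{Trace}}

\begin{document}
\title{The Number of Rounds for $t$-wise Independence of a Key-Alternating Cipher with One Random Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a key-alternating cipher which uses the same random public permutation of $\{0,1\}^n$ in every round becomes almost $t$-wise independent after exactly $t$ rounds, simultaneously for all $2\le t\le 2^{cn}$. The proof gives sharp norm estimates for the transition matrix. In particular, the second singular value of the difference distribution table of a random permutation is asymptotic to $2\sqrt2\cdot 2^{n/2}$.
\end{abstract}

\section{Introduction and Statement of the Results}

We consider the standard model of an iterated block cipher, in which a public permutation alternates with additions of secret keys. We first describe the cipher and then the random matrix that governs it.

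\subsection{Key-Alternating Ciphers}

Let $\Gamma={\mathbb F}_2^n$ and $N=2^n$, and let $\pi$ be a permutation of $\Gamma$. The cipher with $r$ rounds and key $k=(k_0,\dots,k_r)\in\Gamma^{r+1}$ is
\begin{equation}
{\cal E}_k(x)=k_r+\pi(k_{r-1}+\cdots+\pi(k_1+\pi(k_0+x))\cdots).
\end{equation}
The round keys $k_j$ are independent and uniform. Let $\Omega_t$ be the set of $t$-tuples $x=(x^1,\dots,x^t)$ of distinct elements of $\Gamma$. Permutations and translations act on it coordinatewise. Put
\begin{equation}
d_\pi(t,r)=\max_{x\in\Omega_t}\ \frac12\sum_{y\in\Omega_t}
\Bigl|\Prob_k({\cal E}_k(x)=y)-\frac1{|\Omega_t|}\Bigr| .
\end{equation}
The cipher is almost $t$-wise independent when $d_\pi(t,r)$ is small. Only the key is random in this definition, so the observer may know the whole table of $\pi$. We choose $\pi$ once, uniformly at random, and study $d_\pi(t,r)$ as a random variable.

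Throughout the paper $n$ is sufficiently large, and $C$ denotes positive absolute constants whose values may vary.

\subsection{The Transition Matrix}

On $\ell^2(\Omega_t)$ define
$$(Uf)(x)=f(\pi x),\qquad (Qf)(x)=\frac1N\sum_{k\in\Gamma}f(x+k),\qquad M=QUQ.$$
Then $Q$ is an orthogonal projection and $\Prob_k({\cal E}_k(x)=y)=M^r(x,y)$. For $t=2$ the range of $Q$ consists of the functions of $x^1+x^2$. On this range $M$ acts as $D/N$, where
\begin{equation}
D(a,b)=\#\{x\in\Gamma:\ \pi(x+a)+\pi(x)=b\},\qquad a,b\ne0,
\end{equation}
is the difference distribution table of $\pi$. Its largest singular value is $N$.

The construction goes back to Even and Mansour [1]. Its security against an adversary with limited access to independent round permutations was determined by Chen and Steinberger [2]. Almost $t$-wise independence puts no limit on this access, and it excludes large classes of statistical attacks (see [3]). Liu, Tessaro and Vaikuntanathan [4] proved that $t+o(t)$ rounds suffice for most choices of the round permutations, when a new independent permutation is drawn for every round. Actual ciphers repeat one permutation. The case in which this permutation is the field inversion was studied in [5], where the number of rounds obtained exceeds $N$.

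The Markov chain $D/N$ was introduced by Lai, Massey and Murphy [6]. For random $\pi$ its entries were studied by O'Connor [7], and its ergodicity and rate of convergence by Maslov [8]. The second singular value of $D$ controls the bounds of Beyne, Leander and Sch\"utt [9] for AES-like ciphers. To our knowledge its asymptotics for random $\pi$ was not known.

Spectral gaps on $t$-tuples are known for walks generated by a bounded number of independent random permutations [10]--[13]. In particular, Cassidy [13] obtains the optimal gap for $t\le N^{1/20-\epsilon}$. These results do not apply to $M$, whose $N$ generators $x\mapsto\pi(x+k)$ all come from one permutation. Thus the following question was left open.
\medskip

\noindent{\bf Problem}. How many rounds are needed for almost $t$-wise independence when one typical permutation is used in all rounds?

\subsection*{Main Result}

{\it There is an absolute constant $c>0$ such that, with probability tending to one as $n\to\infty$, the following holds for all $2\le t\le N^c$:
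\begin{align}
d_\pi(t,t+j)&\le Ct\,\bigl(3/\sqrt N\bigr)^{j+1}\qquad\text{for all }j\ge0,\label{upper}\\
d_\pi(t,t-1)&\ge 1/5.\label{lower}
\end{align}}

\noindent{\it Remarks}
\begin{enumerate}
\item Compared with [4], one permutation replaces $t+o(t)$ independent ones, and the number of rounds is exact. With $t-2$ rounds no choice of permutations works, since there are only $N^{t-1}$ keys.
\item After $2t$ rounds every probability $\Prob_k({\cal E}_k(x)=y)$ equals $(1+O(t^2/N))/|\Omega_t|$; see \eqref{pointwise}. This covers $t$ adaptive encryption and decryption queries.
\item The proof gives $c=1/20000$, which we have not tried to optimize. Larger $t$ are treated, less precisely, in Theorem 3.
\end{enumerate}

Let $W_t\subset\ell^2(\Omega_t)$ be the space of functions whose sum over any one coordinate, the others being fixed, is zero. It is invariant under all permutations of $\Gamma$. Put
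$$p=\theta/N,\qquad \theta=2\ \text{ if } t=2,\qquad \theta=1\ \text{ if } t\ge3 .$$
The estimate \eqref{upper} is a consequence of the next theorem.
\medskip

\noindent{\bf Theorem 1}. {\it With probability at least $1-1/N$, for all $2\le t\le N^c$ and $1\le r\le N^c$,
\begin{equation}
\Vert M^r|_{W_t}\Vert\le 2^{1/n}\,(r+1)\,p^{r/2}.
\end{equation}}

For $r=1$ and $t\ge3$ this is asymptotically the Ramanujan bound for degree $N$. The factor $r+1$ is the one in Haagerup's inequality for free groups [14]. For $t=2$ we also prove the matching lower bound.
\medskip

\noindent{\bf Theorem 2}. {\it The second singular value of $D$, divided by $\sqrt N$, converges in probability to $2\sqrt2$. With probability tending to one, all eigenvalues of $D$ other than the simple eigenvalue $N$ have modulus at most $(1+o(1))\sqrt{2N}$.}
\medskip

\noindent{\bf Theorem 3}. {\it With probability tending to one, for all $2\le t\le N$ and $r\ge1$,
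$$d_\pi(t,r)\le N^{t/2}\,(Ct^2n/N)^{r/4}.$$
Hence for fixed $\alpha>0$ and $t\le N^{1/2-\alpha}$ one has $d_\pi(t,r)\le N^{-t/2}$ as soon as $r\ge3t/\alpha$.}
\medskip

We estimate the expected trace of a high power of $M^rM^{*r}$ by a sum over paths of $t$ particles. The paths are classified by their self-intersections, as in F\"uredi and Koml\'os [15], Sinai and Soshnikov [16] and Soshnikov [17]. From [16], [17] we take the principle that the return along used edges is determined except at a few instants, which are paid for by self-intersections. We also use the step-by-step exposure of a permutation from [18], [10], and the centering of its entries from Bordenave [19].

The new difficulty is that one key moves all $t$ particles, and a suitable key sends a given particle to any used point. We show that, outside a set of rare additive coincidences, at most $\theta$ keys send most of the particles to used points at once.

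In \S2 we formulate the trace estimate (Theorem 4), derive Theorem 1 from it and introduce the paths. In \S3 a rough count of paths gives Theorem 3. Theorem 4 is proved in \S4, and the Main Result and Theorem 2 in \S5.

\section{Traces of High Powers and Sums over Paths}

Let $V_\ell\subset\ell^2(\Omega_t)$ be spanned by the functions of at most $\ell$ coordinates. Put $H_0=V_0$ and $H_\ell=V_\ell\ominus V_{\ell-1}$. Then $\ell^2(\Omega_t)=\bigoplus_{\ell\le t}H_\ell$ and $H_t=W_t$.
\medskip

\noindent{\bf Lemma 1}. {\it $Q$ vanishes on $H_1$. For $2\le \ell\le t$ the norm of $M^r$ on $H_\ell$ is at most the norm of $M^r$ on $W_\ell\subset\ell^2(\Omega_\ell)$.}
\medskip

\noindent{\bf Proof}. $Q$ sends a function of one coordinate to a constant, which gives the first claim. Each choice of $\ell$ coordinates, followed by projection to $H_\ell$, gives a map $W_\ell\to H_\ell$ commuting with the permutations of $\Gamma$. The images of these maps span $H_\ell$. So every irreducible representation in $H_\ell$ occurs in $W_\ell$. Finally, $M^r$ is the image of an element of the group algebra which does not depend on $t$.\qed
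\medskip

Next we remove the keys that undo the previous step. Put $Q'=Q-I/N$ for $t\ge3$. For $t=2$ put $Q'=Q-(I+Z)/N$, where $Z$ exchanges the two coordinates. Note that $Z$ commutes with $U$ and $Q$, and that $ZQ=Q$, because the translation by $x^1+x^2$ exchanges $x^1$ and $x^2$. For a word $w=(\epsilon_1,\dots,\epsilon_L)\in\{\pm1\}^L$ of length $|w|=L$ define
\begin{equation}\label{Tw}
T_w=QU^{\epsilon_1}Q_1U^{\epsilon_2}\cdots Q_{L-1}U^{\epsilon_L}Q,\qquad
Q_j=\begin{cases}Q,&\epsilon_j=\epsilon_{j+1},\\ Q',&\epsilon_j\ne\epsilon_{j+1},\end{cases}
\end{equation}
and let $T_\emptyset=Q$.
\medskip

\noindent{\bf Lemma 2}. {\it $(M^rM^{*r})^m$ is a sum of at most $(r+1)^{2m}$ terms $\gamma T_w$ with nonrandom coefficients, where $|w|\le2rm$ and $0\le\gamma\le p^{rm-|w|/2}$. For $r=1$ and fixed $m$ the total coefficient of $T_\emptyset$ is $(1+o(1))\frac1{m+1}\binom{2m}m p^m$.}
\medskip

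\noindent{\bf Proof}. Multiply $T_w$ on the right by $QU^\epsilon Q$. If $w$ is empty or ends with $\epsilon$, the result is $T_{w\epsilon}$. Otherwise we split the middle $Q$ into $Q'$ and $Q-Q'$. Since $Q'Q=(1-p)Q$, we get $T_{w\epsilon}+\gamma T_{w'}$, where $w'$ is $w$ without its last letter and $\gamma\in\{p,\,p(1-p)\}$.

So every factor either appends a letter or erases one. Within a block of $r$ equal factors no erasure can follow an appended letter. The block is therefore described by its number of erasures, which lies between $0$ and $r$. This proves the first claim. For $r=1$ an erasure is possible whenever the current word is nonempty, so the terms with $w=\emptyset$ correspond to the Dyck paths of length $2m$.\qed
\medskip

Let $\Pi$ be the orthogonal projection onto $W_t$. It commutes with $U$, $Q$ and $Q'$.
\medskip

\noindent{\bf Theorem 4}. {\it If $t\ge2$, $|w|=L\ge1$ and $2tL\le N^{1/5000}$, then
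\begin{equation}
|\E\Tr(T_w\Pi)|\le 4N^{t-11/10}\,p^{L/2}.
\end{equation}}

\noindent{\bf Proof of Theorem 1}. Take $c=1/20000$ and $m=tn^2$. Theorem 4 applies to all nonempty words in Lemma 2, and $\Tr(Q\Pi)\le N^{t-1}$. Hence
$$\E\Vert M^r|_{W_t}\Vert^{2m}\le\E\Tr\bigl((M^rM^{*r})^m\Pi\bigr)\le N^t(r+1)^{2m}p^{rm}.$$
By Markov's inequality the bound fails for given $t,r$ with probability at most $N^t2^{-2m/n}=N^{-t}$. It remains to sum over $t$ and $r$.\qed
\medskip

We now write the traces as sums over paths. Take two disjoint copies of $\Gamma$, the left one and the right one, and call their elements {\it ports}. The element of $\Gamma$ underlying a port is its {\it point}. An {\it edge} is a pair $e=(u,v)$ of a left and a right port. We put $P(e)=1$ if $\pi(u)=v$, and $P(e)=0$ otherwise.
\medskip

\noindent{\bf Definition 1}. A {\it path} of type $w$ is a sequence $a_1,b_1,\dots,a_L,b_L\in\Omega_t$ such that $a_{j+1}=b_j+k_j$ for some keys $k_1,\dots,k_{L-1}\in\Gamma$. A pair $(j,i)$ is the {\it slot} of particle $i$ at step $j$. It has an {\it entry} port with point $a_j^i$ and an {\it exit} port with point $b_j^i$. The entry is on the left and the exit on the right if $\epsilon_j=1$, and conversely if $\epsilon_j=-1$. These two ports form the edge of the slot. A slot is {\it isolated} if it shares no port with another slot. The path is {\it reduced} if, whenever $\epsilon_j\ne\epsilon_{j+1}$, we have $k_j\ne0$, and for $t=2$ also $k_j\ne b_j^1+b_j^2$.
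\medskip

Slots of the same step have no common port. We write $e_\sigma$ for the edge of a slot $\sigma$, $s$ for the number of isolated slots, and
$$K=2tL .$$
For $0<\beta\le1$ let $U_\beta(x,y)=\prod_i(P(x^i,y^i)-\beta/N)$, where $x,y\in\Omega_t$. Expanding the product and using the definition of $W_t$, we see that $U_\beta=U$ and $U_\beta^*=U^{-1}$ on $W_t$. So we may replace $U^{\pm1}$ by these matrices in $\Tr(T_w\Pi)$. The two outer factors $Q$ combine with $\Pi$ into the projection $Q\Pi\le Q$, whose entries are at most $1/N$ in absolute value. Therefore
\begin{equation}\label{paths}
|\E\Tr(T_w\Pi)|\le N^{-L}\sum_{\text{reduced paths}}\Bigl|\E\prod_\sigma\bigl(P(e_\sigma)-\beta/N\bigr)\Bigr| .
\end{equation}
If all $Q_j$ in \eqref{Tw} are replaced by $Q$, the same bound holds with the sum over all paths.
\medskip

\noindent{\bf Definition 2}. A {\it marking} of a path is a division of its slots into {\it ghosts} and {\it real} slots, such that real slots with a common port have the same edge. It is {\it proper} if no ghost is isolated. A real slot is {\it old} if a real slot of an earlier step has the same edge. All other slots, including the ghosts, are {\it free}. Each slot {\it visits} its two ports. The visit of an old slot to its exit is {\it passive}, and all other visits are {\it active}.
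\medskip

A real slot is old exactly when its entry belongs to an earlier real slot. Its exit is then determined by the earlier steps. We denote by $g$ the number of ghosts and by $\nu$ the number of distinct edges of real slots, so that there are $g+\nu$ free slots. We write $(N)_\nu=N(N-1)\cdots(N-\nu+1)$.

The next estimate is of the kind used in [19].
\medskip

\noindent{\bf Lemma 3}. {\it Let $K\le N/2$. There is an absolute constant $C_0\ge1$ such that, with $\eta=C_0\sqrt{K/N}$, every path satisfies
\begin{equation}
\Bigl|\E\prod_\sigma\bigl(P(e_\sigma)-\beta/N\bigr)\Bigr|\le
\sum_{\text{\rm proper markings}}\frac{(\beta/N)^g}{(N)_\nu}\,(1-\beta+\beta\eta)^s .
\end{equation}}

\noindent{\bf Proof}. Expand the factors of the non-isolated slots, and declare a slot a ghost if the term $-\beta/N$ is chosen. The term vanishes identically unless this is a marking.

Let $Y_u$ denote a sum of $u$ independent standard exponential variables. Any $j$ edges without common ports belong to $\pi$ with probability $1/(N)_j=\E Y_{N+1}^{-j}$. So the expectation of the factors of the real slots is
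$$\E\Bigl[Y_{N+1}^{-(\nu-s)}\Bigl(\frac1{Y_{N+1}}-\frac\beta N\Bigr)^s\Bigr]
=\frac1{(N)_\nu}\,\E\Bigl(1-\frac{\beta Y_{N+1-\nu}}N\Bigr)^s .$$
For $s\ge1$ Bernstein's inequality gives $\Vert Y_{N+1-\nu}-N\Vert_{L^s}\le\nu+C\sqrt{sN}\le\eta N$. The triangle inequality in $L^s$ completes the proof.\qed
\medskip

Let $R$ be the number of active visits minus the number of visited ports. Let $X$ be the number of real slots that are the third or a later real slot on their edge.
\medskip

\noindent{\bf Lemma 4}. {\it For every marking, $tL-s+X\le2R$.}
\medskip

\noindent{\bf Proof}. The first real slot on an edge is free, so every visited port has an active visit. For each port, join the slots that visit it actively in a chain. This gives a graph on the slots with $R$ links.

An old slot is connected, through its entry, to the first real slot on its edge. Now let a free slot $\sigma$ share a port with another slot $\sigma'$. If $\sigma'$ is free, they are connected. If $\sigma'$ is old, the first real slot on its edge visits this port actively, so they are connected again. Thus all $tL-s$ non-isolated slots lie in components of size at least two.

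A component of size $u\ge2$ has at least $u-1$ links and contributes at most $u-2$ to $X$. Summing $u+(u-2)=2(u-1)$ over these components gives the claim.\qed

\section{A Rough Count}

Before the precise count we show what follows from Lemmas 3 and 4 alone.
\medskip

\noindent{\bf Proposition 1}. {\it If $n\le t\le N$, then $\Vert M|_{W_t}\Vert\le C(t^2n/N)^{1/4}$ with probability at least $1-N^{-t}$.}
\medskip

\noindent{\bf Proof}. Take the alternating word of length $L=2tn$, and put
$$z=K/N=4t^2n/N,\qquad \lambda=\tfrac14\log(1/z),\qquad \beta=\lambda/t .$$
Since $\Vert M\Vert\le1$, we may assume that $z$ is so small that $\eta\le1/2$. Then $0<\beta\le1$. We use \eqref{paths} with the sum over all paths, and Lemma 3.

Write $\omega=(\beta/N)^g/(N)_\nu$ and $y=\beta(1-\eta)$. Turning an isolated real slot into a ghost multiplies $\omega$ by at least $y$. Summing over all ways to do so multiplies $\omega$ by at least $(1+y)^s$. Also $(1-y)/(1+y)\le e^{-2y}$. Together with Lemma 4 this gives
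\begin{equation}\label{rough}
\E\Tr\bigl((MM^*)^{L/2}\Pi\bigr)\le N^{-L}\sum\omega e^{-2ys}
\le e^{-2\lambda(1-\eta)L}\,N^{-L}\sum\omega e^{4\beta R},
\end{equation}
where the sums are over all paths and all markings.

We sum in the order of the steps. In this order $R$ counts the active visits to ports visited before. There are at most $N^t$ choices of $a_1$.

Suppose that the entry of a slot is given. If the slot is real and old, it contributes $1$. If it is real and free, and $\nu'$ real edges are already present, then its exit has at most $N-\nu'$ values, each of weight $1/(N-\nu')$. If it is a ghost, its exit has at most $N$ values, each of weight $\beta/N$. At most $K$ values of the exit have been visited. So a slot contributes at most
$$(1+\beta)\bigl(1+2z(e^{4\beta}-1)\bigr)\le e^{\beta+C\beta z}.$$

For a key $k$ let $\phi(k)\in[0,1]$ be the fraction of the particles that it sends to visited ports. The average of $\phi$ is at most $z$. By convexity a key contributes at most
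$$\frac1N\sum_k e^{4\lambda\phi(k)}\le1+e^{4\lambda}z=2 .$$
Since $\lambda z$ and $\lambda\eta$ are bounded, \eqref{rough} is at most $N^t(Ce^{-\lambda})^L=N^t(Cz^{1/4})^L$. Markov's inequality finishes the proof, because $N^t2^{-L}=N^{-t}$.\qed
\medskip

\noindent{\bf Proof of Theorem 3}. Apply Proposition 1 to $W_\ell$ for $\ell\ge n$, and Theorem 1 for $\ell<n$. By Lemma 1, with probability tending to one, the norm of $M$ on the functions of mean zero is at most $C(t^2n/N)^{1/4}$ for every $t$. Now use the Cauchy--Schwarz inequality and $|\Omega_t|\le N^t$.\qed

\section{Proof of Theorem 4}

We take $\beta=1$. Here $4\le K\le N^{1/5000}$, so $(N)_\nu\ge N^\nu/2$ and $\eta\le N^{-9/20}$. By \eqref{paths} and Lemma 3,
\begin{equation}\label{start}
|\E\Tr(T_w\Pi)|\le\frac2N\sum N^{-(L-1)-(g+\nu)}\,\eta^s ,
\end{equation}
where the sum is over reduced paths with proper markings. We shall use the following property of a reduced path.
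\begin{quote}
$(*)$ The entry port of $(j+1,i)$ differs from the exit port of $(j,i)$. If $t=2$, it differs from both exit ports of step $j$.
\end{quote}
Indeed, for $\epsilon_j=\epsilon_{j+1}$ these ports lie on different sides, and for $\epsilon_j\neq\epsilon_{j+1}$ this is Definition 1.

We expose a marked path in stages. Stage $0$ exposes $a_1$. Stage $j$, for $1\le j\le L$, exposes
\begin{enumerate}
\item[(i)] the exits of the old slots of step $j$;
\item[(ii)] if $j<L$, the key $k_j$, and then the next entries $a_{j+1}^i$ of these particles;
\item[(iii)] for each remaining particle in turn, its exit $b_j^i$ and, if $j<L$, its next entry $a_{j+1}^i$.
\end{enumerate}
A visit is a {\it repeat} if its port was visited earlier in this order. Passive visits are always repeats, so $R$ is the number of active repeats. At any moment $S\subset\Gamma$ denotes the set of points of the ports visited so far. Thus $|S|\le K$ and $S\subset S+S+S$.
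\medskip

\noindent{\bf Definition 3}. The key $k_j$ is {\it special} if it lies in $S+S$ just before it is exposed. A free slot $(j,i)$ is {\it special} if $b_j^i$ or, for $j<L$, $b_j^i+k_j$ lies in $S+S+S$ just before $b_j^i$ is exposed. Other keys and other free slots are {\it ordinary}.
\medskip

Let $(j,i)$ be an ordinary slot with $j<L$. By $(*)$ neither its exit nor the next entry of the particle is a repeat. We call these two ports a {\it twin pair}. The sum of their points is $k_j$, and different twin pairs are disjoint.

For $t\ge3$ a port is {\it regular} if it belongs to a twin pair. For $t=2$ we require in addition that the key and both slots of the stage that created the pair are ordinary. All other visited ports are {\it irregular}.

Let $F$ be the number of special keys. Let $h_j$ be the number of special slots of step $j$, and $h=\sum h_j$. Let $o_j$ be the number of repeats in part (ii) of stage $j$. Note that $o_j=0$ if $k_j$ is ordinary. Put
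\begin{equation}
\Delta=\sum_{j:\ k_j\text{ special}}(t-o_j-h_j),\qquad \delta=s+h+\frac{X+\Delta}t .
\end{equation}
The $j$th term of $\Delta$ is at least the number of ordinary slots of step $j$. We shall show that every unit of $\delta$ gains a power of $N$ and costs only a power of $K$.
\medskip

\noindent{\bf Lemma 5}. {\it
\begin{enumerate}
\item[a)] The particles pass from a free slot to an old one at most $2h$ times in total, and from an old slot to a free one at most $2h$ times.
\item[b)] At most $3h$ of the entries exposed in parts (ii) are not repeats.
\item[c)] $g\le8h$.
\item[d)] There are at most $2t+13h+2\Delta$ irregular ports.
\item[e)] $\delta\ge1$.
\end{enumerate}}

\noindent{\bf Proof}. Suppose that the entry of an old slot of step $j+1$ is not a repeat. Its port belongs to a slot of an earlier step, whose visit must then be exposed later. That visit can only be an exit in part (iii) of stage $j$. It is a repeat, so its slot is special. Distinct entries give distinct special slots. Hence
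\begin{equation}\label{late}
\text{at most $h$ entries of old slots are not repeats.}
\end{equation}

a) In a passage from a free slot to an old one, either the free slot is special or the entry is counted in \eqref{late}. The second claim follows because every particle starts with a free slot.

b) If the slot entered is free, use a). If it is old, use \eqref{late}.

c) A ghost shares a port with another slot, and hence with another free slot, since an old slot can be replaced by the first real slot on its edge. So $g$ is at most twice the number of repeats made by free slots. Such a repeat is the exit of a special slot, or an entry following a special slot, or an entry following an old slot. There are at most $h+h+2h$ of these.

d) A port outside the twin pairs is first visited at stage $0$, or as an exit at step $L$, or in a part (ii), or as the exit or next entry of a special slot. This gives at most $2t+5h$ ports.

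For $t=2$ we must add the twin pairs that are not regular. At most $\Delta$ of them are created at stages with a special key. At most $h$ are created when the other slot of the step is special. In the remaining case the other slot is old and the key is ordinary, which by b) happens at most $3h$ times. This adds at most $2\Delta+8h$ ports.

e) If $h=0$, then by a) all slots are ordinary. There are no repeats, and $s=tL$.\qed
\medskip

\noindent{\bf Lemma 6}. $\quad p^FN^{-h}\eta^s\le p^{L/2}N^{-\delta/5}$.
\medskip

\noindent{\bf Proof}. Stage $j$ has at most $o_j+2h_j$ active repeats, and stage $L$ has at most $h_L$. If $k_j$ is special, we write $o_j+2h_j=t-(t-o_j-h_j)+h_j$. If $k_j$ is ordinary, the bound is $2h_j$.

For $t=2$ the last bound improves to $h_j$. Indeed, suppose that the exit and the next entry of a particle are both repeats. By $(*)$ both ports were visited before $k_j$ was exposed, so $k_j$ is special.

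Thus $R\le tF-\Delta+\kappa h$, where $\kappa=1$ for $t=2$ and $\kappa=2$ for $t\ge3$. In both cases $\kappa/t\le2/3$, and Lemma 4 gives
$$F\ge\frac L2-\frac s{2t}+\frac{X+\Delta}{2t}-\frac{2h}3 .$$
Since $N^{-1}\le p\le N^{-1/2}$, we obtain
$$p^FN^{-h}\eta^s\le p^{L/2}\,(N^{1/4}\eta)^s\,N^{-(X+\Delta)/(4t)}\,N^{-h/3}.$$
It remains to recall that $N^{1/4}\eta\le N^{-1/5}$.\qed
\medskip

A special key has up to $K^2$ values, which is too many to allow at every stage. We show that at most stages it has only $\theta$ values.
\medskip

\noindent{\bf Definition 4}. Consider the moment before $k_j$ is exposed, and let $k\in\Gamma$. Let ${\cal H}(k)$ be the set of particles $i$ with the following properties:
\begin{enumerate}
\item[(a)] the slot $(j,i)$ is old and its exit port is regular;
\item[(b)] the port with point $b_j^i+k$ on the entry side of step $j+1$ has been visited, is regular, and is not the exit of an old slot of step $j$.
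\end{enumerate}
We call $k$ a {\it returning key} if $|{\cal H}(k)|\ge7t/8$.
\medskip

The returning keys are determined by what has been exposed so far.
\medskip

\noindent{\bf Lemma 7}. {\it At every stage there are at most $\theta$ returning keys.}
\medskip

\noindent{\bf Proof}. We use the following observation.
\begin{quote}
$(**)$ Let four distinct regular ports have points with sum zero. Among the twin pairs that meet them, the one exposed last contains two of them.
\end{quote}
Otherwise a point of that pair would be a sum of three points exposed earlier, and its slot would be special. The observation applies to the exits and next entries of any two particles in ${\cal H}(k)$.

Let $t\ge3$, and let $k,k'$ be returning keys. Since $|{\cal H}(k)\cap{\cal H}(k')|\ge3t/4>2$, we can fix three particles in the intersection. For the key $k$ their exits and next entries are six distinct regular ports. Take the last exposed twin pair that meets these six ports, and let it contain a port of particle $i$. It has only two ports, so it misses one of the other two particles, say $i'$. By $(**)$ for $i$ and $i'$, the pair consists of the exit and the next entry of $i$.

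Therefore this pair is the last exposed one among the twin pairs of the three exits, and $k$ is the sum of its points. This description does not involve $k$, so $k=k'$.

Let $t=2$, and let $k$ be a returning key. Apply $(**)$ to the four ports, and let the last pair be created at stage $j'$. The points of the other two ports then have sum $k_{j'}$. They were not both visited before $k_{j'}$ was exposed, since this key is ordinary. So one of them lies in the other twin pair of stage $j'$. If the second had been visited before $k_{j'}$, its point would be in $S$ and would also be a point of that pair, whose slot would be special.

Hence the four ports are exactly those created at stage $j'$. The two exits thus determine the set of the two entries, and $k$ has at most two values.\qed
\medskip

Call a stage $j$, $1\le j<L$, {\it exceptional} if $k_j$ is special but not returning, or if $k_j$ is ordinary although a returning key exists. Let $q$ be the number of exceptional stages.
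\medskip

\noindent{\bf Lemma 8}. $\quad q\le82\,\delta$.
\medskip

\noindent{\bf Proof}. At an exceptional stage of the second kind, at least $7t/8$ entries in part (ii) are not repeats. By Lemma 5b) there are at most $2h$ such stages.

For the first kind we count the pairs $(j,i)$ with $k_j$ special and $i\notin{\cal H}(k_j)$. At most $\Delta+h$ of them are not counted in $o_j$. For the others, the slot $(j,i)$ is old and the next entry is a port visited before the key was exposed. In at most $2h$ cases the slot $(j+1,i)$ is free. In at most $2X$ cases one of the two slots is a third or later real slot on its edge.

In the remaining cases each of the two slots is the second real slot on its edge. Then the entry of $(j+1,i)$ is not the exit of an old slot of step $j$, for otherwise $(j+1,i)$ would be at least the third. So the exit of $(j,i)$ or the entry of $(j+1,i)$ is irregular. A port lies on at most one real edge, and this edge has at most one second slot. Hence each irregular port accounts for at most one such case. By Lemma 5d),
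$$\sum_{j:\ k_j\text{ special}}\bigl(t-|{\cal H}(k_j)|\bigr)\le3\Delta+2X+16h+2t .$$
Each stage of the first kind contributes more than $t/8$ to this sum. Therefore $q\le24(X+\Delta)/t+66h+16\le82\delta$, where we used $\delta\ge1$.\qed
\medskip

We can now estimate \eqref{start}. Give a marked path the weight
$$u=N^{-(L-1)-(g+\nu)}\,p^{-F}N^h .$$
It is the product of $1/\theta$ for each special key, $1/N$ for each ordinary key and $1/N$ for each ordinary slot. We claim that for given $h$ and $q$
\begin{equation}\label{count}
\sum u\le N^tK^{13h+4q}.
\end{equation}
Choose $a_1$, the set of ghosts, the set of special slots and the set of exceptional stages. By Lemma 5c) there are at most $N^tK^{8h}K^hK^q$ choices. Then follow the exposure. At each stage the past determines which slots are old, and their exits. The remaining choices contribute as follows.
\begin{enumerate}
\item[1)] The exit of an ordinary slot contributes total weight at most $1$.
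\item[2)] The exit of a special slot has at most $2K^3\le K^4$ values.
\item[3)] At a stage that is not exceptional, the key is special and returning if a returning key exists, and ordinary otherwise. By Lemma 7 it contributes at most $1$.
\item[4)] At an exceptional stage the key contributes at most $K^2+1\le K^3$.
\end{enumerate}
This proves \eqref{count}.

By Lemma 8 we have $14h+5q\le424\,\delta$. Since $K\le N^{1/5000}$ and $\delta\ge1$, it follows that
$$N^{-\delta/5}\le N^{-1/10}K^{-14h-5q}.$$
A term of the sum in \eqref{start} equals $u\,p^FN^{-h}\eta^s$. Lemma 6 and \eqref{count} now give
$$|\E\Tr(T_w\Pi)|\le2N^{t-11/10}p^{L/2}\sum_{h,q\ge0}K^{-h-q}\le4N^{t-11/10}p^{L/2}.$$
Theorem 4 is proved.\qed

\section{Proof of the Main Result and of Theorem 2}

We need two classical facts about a real function $f$ of a uniform permutation of $N$ points. Let $\tau$ denote a transposition. If $|f(\pi)-f(\pi\tau)|\le B$ for all $\pi$ and $\tau$, then Maurey's inequality [20] gives
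\begin{equation}\label{maurey}
\Prob(|f-\E f|\ge v)\le2\exp\bigl(-v^2/(CNB^2)\bigr).
\end{equation}
The walk by uniform transpositions has spectral gap $2/(N-1)$ [21]. Hence, for uniform $\tau$,
\begin{equation}\label{poincare}
\operatorname{Var}f\le N\,\E\bigl(f(\pi)-f(\pi\tau)\bigr)_+^2 .
\end{equation}

\noindent{\bf Proof of \eqref{upper}}. Assume the conclusion of Theorem 1. Let ${\bf 1}_x$ be the indicator of $x\in\Omega_t$, let $J$ be the projection onto the constants, and put
$$\chi_r(x)^2=|\Omega_t|\sum_y\bigl(M^r(x,y)-|\Omega_t|^{-1}\bigr)^2=|\Omega_t|\,\Vert(M^{*r}-J)Q{\bf 1}_x\Vert^2 .$$
We have $\Vert Q{\bf 1}_x\Vert^2=1/N$. The permutations of $\Gamma$ act transitively on $\Omega_t$. So the projection of ${\bf 1}_x$ onto $H_2$ has squared norm $\dim H_2/|\Omega_t|\le t^2N^2/|\Omega_t|$. By Lemma 1 and Theorem 1,
$$\chi_t(x)^2\le4(t+1)^2\Bigl(N^{t-1}N^{-t}+\min(N^{t-1},t^2N^2)\,(2/N)^t\Bigr)\le\frac{Ct^2}N .$$
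The same two statements give $\Vert M-J\Vert\le3/\sqrt N$, so every further round multiplies $\chi$ by at most $3/\sqrt N$. Since $d_\pi(t,r)\le\max_x\chi_r(x)$, we obtain \eqref{upper}.\qed
\medskip

The columns of $M^t-J$ satisfy the same estimate as the rows. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pointwise}
\bigl||\Omega_t|\,M^{2t}(x,y)-1\bigr|\le Ct^2/N\qquad\text{for all }x,y\in\Omega_t .
\end{equation}

\noindent{\bf Proof of \eqref{lower}}. For $t=2$ the entries of $D$ are even. So a row has at most $N/2$ nonzero entries out of $N-1$, and the claim follows.

Let $t\ge3$ and $r=t-1$, so that there are $N^t$ keys. All terms $o(1)$ below are uniform in $t\le N^c$. Fix $x\in\Omega_t$ such that no four of its coordinates have sum zero; it can be chosen greedily. Let $Y$ be the number of distinct values of ${\cal E}_k(x)$. Since $d_\pi(t,r)\ge1-Y/|\Omega_t|$ and $|\Omega_t|=(1-o(1))N^t$, it is enough to show that $Y\le0.76N^t$.

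For a key $k$ consider the $rt$ inputs of $\pi$ in the computation of ${\cal E}_k(x)$, and let $A(k)$ be their set. Call $k$ {\it clean} if these inputs are distinct and no four of them have sum zero. Write $k\sim k'$ if both keys are clean, $A(k)\cap A(k')=\emptyset$ and ${\cal E}_k(x)={\cal E}_{k'}(x)$. Let $\deg k$ be the number of $k'$ with $k\sim k'$.

Take $k,k'$ uniformly at random and expose $\pi$ along both computations, up to the inputs of the last round. As long as the inputs are distinct, each new input after the first round is uniform on at least $N-2rt$ points. So with probability $1-O(t^8/N)$ both keys are clean and their sets are disjoint. Now expose the last round for $k$, and then $k_r$ and $k'_r$. Equality of the outputs prescribes $t$ further values of $\pi$. With probability $1-O(t^3/N)$ none of them has been used, and then they are taken with probability at least $N^{-t}$. Hence
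\begin{equation}\label{first}
\E\sum_k\deg k\ge(1-o(1))N^t .
\end{equation}

Next fix $k,k'$ and condition on values of $\pi$ on $A(k)\cup A(k')$ for which $k\sim k'$. We estimate the expected number of $k''\ne k'$ with $k\sim k''$. Call a particle {\it trapped} for $k''$ if all its $r$ inputs lie in $A(k')$. This depends only on $k''$ and on the conditioned values.

Suppose that three particles are trapped. In $A(k')$ a pair of distinct points is determined by its sum. For each two of the three particles, the sum of their first inputs is the same under $k''$ and $k'$. It follows that their first inputs agree, so $k''_0=k'_0$. Inductively $k''_j=k'_j$ for all $j<r$, and equality of the outputs gives $k''=k'$. So at most two particles are trapped.

Suppose that $k\sim k''$. A particle that is not trapped has a last round in which its input is outside $A(k')$. Run the particle backwards from the prescribed output, using the known values of $\pi$ on $A(k')$. This determines that round and the value that $\pi$ must take in it. Since $k''$ is clean and avoids $A(k)$, this value is exposed for the first time. So each such particle contributes a factor of at most $1/(N-3rt)$ to the probability that $k\sim k''$.

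If some particle is trapped, then its inputs and its output determine $k''$, which leaves at most $t(rt)^r\le t^{2t}$ keys. The expected number of $k''$ is therefore at most
$$N^t(N-3rt)^{-t}+t^{2t}(N-3rt)^{-(t-2)}=1+o(1).$$
Thus $\E\sum(\deg k)^2\le(2+o(1))\,\E\sum\deg k$. By \eqref{first} and the Cauchy--Schwarz inequality, the expected number of keys with $\deg k\ge1$ is at least $(\frac12-o(1))N^t$. Each of them shares its output with another key, so $\E Y\le(\frac34+o(1))N^t$.

For fixed $\pi$ and a uniform key, each input of $\pi$ is uniform. So a transposition changes the output for at most $2rtN^{t-1}$ keys. By \eqref{maurey},
$$\Prob(Y>0.76N^t)\le2\exp\bigl(-N/(Ct^4)\bigr).$$
Summing over $t\le N^c$ completes the proof of the Main Result.\qed
\medskip

\noindent{\bf Proof of Theorem 2}. Let $t=2$. The range of $Q\Pi$ consists of the functions of $x^1+x^2$ with mean zero, and has dimension $N-2$. Let $\mu_1,\dots,\mu_{N-2}$ be the singular values of $D/\sqrt{2N}$ on this space, that is, of $p^{-1/2}M$. Theorem 1 with $r=1$ gives $\max\mu_i\le2+o(1)$. With $r=n$ it gives the bound on the eigenvalues. It remains to bound $\max\mu_i$ from below.

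By Lemma 2 and Theorem 4, for every fixed $m$,
$$\frac1N\,\E\sum_i\mu_i^{2m}\longrightarrow\frac1{m+1}\binom{2m}m .$$
So the mean distribution of the $\mu_i$ converges to the quarter-circle law on $[0,2]$. Fix $0<\epsilon<1$ and put
$$f(\pi)=\frac1N\sum_i(\mu_i-2+\epsilon)_+ .$$
Then $\liminf\E f>0$. We show that $\operatorname{Var}f\to0$, which implies that $\max\mu_i>2-\epsilon$ with probability tending to one.

The number $Nf(\pi)$ is the maximum of $(2N)^{-1/2}\langle V,D\rangle-(2-\epsilon)\operatorname{rank}V$ over real partial isometries $V$ with zero row and column sums. Let $V$ be a maximizer for $\pi$, extended by zero to $\Gamma^2$. Put $\Psi(u,y)=\sum_xV(x+u,\pi x+y)$. Since $\langle V,D\rangle=\sum_{x,x'}V(x+x',\pi x+\pi x')$ and the entries of $V$ are at most $1$ in absolute value, for $\tau=(u\ v)$ we get
$$f(\pi)-f(\pi\tau)\le CN^{-3/2}\Bigl(1+\sum_{u',v'\in\{u,v\}}|\Psi(u',\pi v')|\Bigr).$$
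The function $\Psi$ is the convolution of $V$ with the indicator of the graph of $\pi$. The matrix $V$ has sum zero and $\sum V^2\le N$. So Parseval's identity gives $\sum\Psi^2\le N\Lambda^2$, where
$$\Lambda=\max_{(\xi,\zeta)\ne(0,0)}\Bigl|\sum_x(-1)^{\xi\cdot x+\zeta\cdot\pi x}\Bigr| .$$
Hence the average of $(f(\pi)-f(\pi\tau))_+^2$ over $\tau$ is at most $CN^{-3}(1+\Lambda^2)$. Each sum in the definition of $\Lambda$ has mean zero and changes by at most $4$ under a transposition. By \eqref{maurey} and a union bound, $\E\Lambda^2\le CNn$. Now \eqref{poincare} gives $\operatorname{Var}f\le Cn/N$, and the theorem is proved.\qed

\end{document}
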